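\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\head}[1]{\medskip\noindent{\bfseries\itshape #1.---}}

\begin{document}

\title{A dynamical holographic QCD model with provable\\
spontaneous chiral symmetry breaking and linear confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit family of graviton-dilaton-scalar actions is constructed whose
vacuum can be determined analytically, for every quark mass and any strength of
the flavor back-reaction. The potential is smooth and chirally invariant, and
does not depend on the quark mass. It is proved that the lowest-energy
Poincar\'e-invariant solution is unique up to symmetry and breaks chiral
symmetry spontaneously, and its condensate is found exactly. This vacuum has a
linear quark potential and asymptotically linear radial Regge trajectories.
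With glueball-meson mixing included it has no tachyon, and its only massless
states are the three pions of the chiral limit, which obey the
Gell-Mann--Oakes--Renner relation.
\end{abstract}

\maketitle

At low energy Quantum Chromodynamics (QCD) is strongly coupled. Gauge/gravity
duality \cite{dual} suggests modeling this regime by classical gravity in five
dimensions, and the first test of such a model is its vacuum.

Two properties are required. Confinement should appear both as a linear quark
potential and as linear Regge trajectories. Chiral symmetry should be broken
spontaneously: the action is symmetric, the quark mass enters only as a boundary
condition, and the state of lowest energy keeps a condensate as the mass goes to
zero.

Linear trajectories were obtained on a fixed background in the soft-wall model
\cite{KKSS}, and were combined with the area law in Einstein-dilaton gravity
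\cite{GKN,dePaula}. Li, Huang and Yan \cite{LHY} added a back-reacting chiral
scalar $\chi$ and obtained both signs of confinement together with a condensate;
see also \cite{LH}. They choose $\phi=\mu^2z^2$ and $\chi=mz+\sigma z^3+\dots$,
with $m$ proportional to the quark mass, and solve for the potentials. Expanding
their field equations at small $z$ gives
$V_\chi=-\frac32\chi^2+(\frac{3\mu^2}{2m^2}-\frac{\lambda}{12})\chi^4+\dots$,
where $\lambda$ measures the back-reaction. Each quark mass therefore has its
own action, and the condensate is an input. Whether the solution is the ground
state, and whether it is stable once the scalars mix, is left open.

Spontaneous breaking from a fixed action has been studied in several ways. For
probe tachyon branes, Casero, Kiritsis and Paredes argued that confinement forces
it, and derived the Gell-Mann--Oakes--Renner (GMOR) relation \cite{CKP}.
Ballon-Bayona, Frederico, Mamani and de Paula obtained it together with the area
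law and linear trajectories, numerically and without back-reaction \cite{BFMP}.
Back-reaction is included in V-QCD \cite{VQCD}, which displays all these
phenomena, and in recent models of QCD thermodynamics \cite{EDF}. There the
solutions joining the ultraviolet (UV) to the infrared (IR) are found
numerically, and so is the ordering of their energies.

In this work we construct back-reacted models in which the existence, uniqueness
and stability of the chirally broken confining vacuum are proved. We know of no
earlier model for which this has been done. We use the superpotential method and
its relation to positivity of energy \cite{fake}; non-analytic superpotentials
were used for energy bounds in \cite{FHR}. The new ingredient is an explicit
superpotential that has a kink at $\chi=0$ although its potential is smooth.

We take $N_f=2$, set the AdS radius to one, and write the scalar as
$X=\frac12(\chi_0+i\chi_a\tau^a)$. Chiral symmetry rotates
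$\vec\chi\in\mathbb R^4$, and $\chi=|\vec\chi|$. In the Einstein frame
$g=e^{-4\phi/3}g_s$ the action of \cite{LHY} is
\begin{align}
S={}&\frac1{16\pi G_5}\int d^5x\sqrt{-g}\,\Big[R-\frac43(\partial\phi)^2
-\frac\lambda2e^{\phi}|D\vec\chi|^2-U(\phi,\chi)\Big]\nonumber\\
&-\frac{N_f}{N_c}\int d^5x\sqrt{-g_s}\,\frac{e^{-\phi}}{4g_5^2}
\,{\rm Tr}(F_L^2+F_R^2),
\label{action}
\end{align}
with $\lambda=16\pi G_5N_f/N_c$ and
$U=e^{4\phi/3}V_\phi+\lambda e^{7\phi/3}V_\chi$. As in \cite{LH,BFMP}, we allow
$V_\chi$ to depend on $\phi$ as well.

A Poincar\'e-invariant solution has vanishing gauge fields and the metric
$ds^2=dr^2+e^{2A}dx^2=e^{2A}(dz^2+dx^2)$, with $r$ increasing toward the IR. Dots
denote $d/dr$ and primes $d/dz$. The string-frame warp factor is
$A_s=A+\frac23\phi$. With $P=-6\dot A$, the Einstein equations are
\begin{equation}
\dot P=T,\qquad \frac{P^2}{3}=\frac T2-U,\qquad
T\equiv\frac83\dot\phi^2+\lambda e^\phi|\dot{\vec\chi}|^2 .
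\label{einstein}
\end{equation}
For a function $W(\phi,\chi)$ define
\begin{equation}
\cU[W]=\frac3{16}(\partial_\phi W)^2
+\frac{e^{-\phi}}{2\lambda}(\partial_\chi W)^2-\frac13W^2 .
\label{HJ}
\end{equation}
If $U=\cU[W]$, every solution of
\begin{equation}
P=W,\qquad \dot\phi=\frac38\partial_\phi W,\qquad
\dot\chi=\frac{e^{-\phi}}\lambda\partial_\chi W
\label{flow}
\end{equation}
with $\chi>0$ and a constant direction of $\vec\chi$ solves all the field
equations \cite{fake}.

\head{The potential}
A dilaton without a source breaks scale invariance spontaneously, which produces
a massless scalar \cite{CR}. We therefore give it a source, of dimension
$\epsilon=3/k$ with $k\ge4$ an even integer. Let $f(\phi)$ be any smooth positive
function with $f(0)=6$ such that $\ell=d\ln f/d\phi$ has the sign of $\phi$ and
\begin{equation}
\ell=\frac{4\epsilon}9\phi+O(\phi^2)\quad(\phi\to0),\qquad
\ell=\frac23+\frac1{4\phi}+O(\phi^{-2})\quad(\phi\to+\infty).
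\label{ell}
\end{equation}
We also require the first two derivatives of $\ell$ to be $O(\phi^{-2})$ as
$\phi\to+\infty$. Thus $f$ is a pure-glue superpotential with the confining IR
behavior of \cite{GKN}. An example, with $k=6$, is
\begin{equation}
f=6\cosh^4(\phi/6)\,\big(1+\tfrac49\phi^2\big)^{1/8}.
\end{equation}
Define
\begin{equation}
\tilde\ell=\frac{4(4-e^{-\phi})}{9\,\ell},\qquad
h(\phi)=\phi^k\exp\int_0^\phi\Big(\tilde\ell(x)-\frac kx\Big)dx .
\end{equation}
By Eq.~(\ref{ell}) the pole at $x=0$ cancels. So $h$ is smooth and non-negative,
and $d\ln h/d\phi=\tilde\ell$. For a coupling $c>0$ set
\begin{equation}
W_e=f(\phi)\,e^{\lambda\chi^2/12},\qquad W_o=2\lambda c\,h(\phi)\,\chi,\qquad
s=W_e/W_o\in(0,\infty].
\end{equation}
The model is defined by
\begin{equation}
U=\big(1+e^{-s}\big)^2\,\cU[W_e]+\big(1-(1+s)e^{-s}\big)^2\,\cU[W_o],
\label{U}
\end{equation}
where explicitly
\begin{equation}
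\cU[W_e]=W_e^2\Big(\frac{3\ell^2}{16}+\frac{\lambda e^{-\phi}\chi^2}{72}
-\frac13\Big),\qquad
\cU[W_o]=2\lambda c^2e^{-\phi}h^2
+\lambda^2c^2\chi^2\Big(\frac34(\partial_\phi h)^2-\frac43h^2\Big).
\label{Ueo}
\end{equation}
These two expressions and $s^{-2}$ are smooth functions of $\phi$ and $\chi^2$.
Both $e^{-s}$ and $se^{-s}$ are smooth functions of $s^{-2}\in[0,\infty)$. Hence
$U$ is a chirally invariant $C^\infty$ function of $(\phi,\vec\chi)$. Near the
origin
$U=-12+\frac43\epsilon(\epsilon-4)\phi^2-\frac32\lambda\chi^2+\dots$, so the dual
operators have dimensions $4-\epsilon$ and $3$.

The potential (\ref{U}) equals $\cU[W]$ for
\begin{equation}
W=W_e+W_o\,\big(1-e^{-W_e/W_o}\big).
\label{W}
\end{equation}
To see this, note that $W$ is homogeneous of degree one in $(W_e,W_o)$. Therefore
$W=\alpha_eW_e+\alpha_oW_o$ and $dW=\alpha_e\,dW_e+\alpha_o\,dW_o$, with
$\alpha_e=1+e^{-s}$ and $\alpha_o=1-(1+s)e^{-s}>0$. The diagonal terms of
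$\cU[W]$ give Eq.~(\ref{U}), and the cross term is
\begin{equation}
\alpha_e\alpha_oW_eW_o\Big(\frac38\ell\tilde\ell+\frac{e^{-\phi}}6
-\frac23\Big)=0 .
\label{cross}
\end{equation}

Equation (\ref{cross}) is the known linear equation for an infinitesimal change
of a superpotential at fixed potential \cite{NSS}. Here it is used at finite
amplitude: $W_o$ is odd in $\chi$, so its square is invariant and can be kept in
$U$. The factor $1-e^{-s}$ limits the IR growth of $W$. The function $W$ is
smooth on the half-plane $\chi\ge0$, has a kink as a function of $\vec\chi$, and
satisfies $W\ge f\ge6$.

We say that a solution has sources $\Lambda>0$ and $m=\zeta m_q\ge0$, with
$\zeta$ a normalization constant, if
\begin{equation}
A+r\to0,\qquad e^{\epsilon A}\phi\to\Lambda^\epsilon,\qquad
e^A\vec\chi\to(m,0,0,0)\qquad(r\to-\infty).
\label{sources}
\end{equation}
We call it \emph{admissible} if $\liminf e^{2A}P=0$ at its IR end. Since
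$e^{2A}P=-6(e^A)'$, every solution that reaches $z=\infty$ is admissible. This
includes soft walls and flows to an IR fixed point. Singularities
$e^A\propto(z_{\rm max}-z)^\delta$ with $\delta>1$ are admissible too. The
generic naked singularity, $\delta=1/3$, is excluded as usual \cite{GKN}.

We shall prove the following for every $f$ as above, all
$c,\lambda,g_5,\Lambda>0$ and all $m_q\ge0$.
\begin{enumerate}
\item[(i)] Among admissible solutions with given sources, exactly one has the
lowest energy, up to chiral rotations when $m_q=0$. Its condensate is
$\langle\bar qq\rangle=-2\zeta(N_f/N_c)\,c\Lambda^3$.
\item[(ii)] Its spectrum is discrete. All squared masses are strictly positive,
apart from three massless pions when $m_q=0$. The radial trajectories are
asymptotically linear, with one slope for all mesons.
\item[(iii)] The GMOR relation holds as $m_q\to0$.
\item[(iv)] The quark potential is linear at large distance, and no admissible
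chirally symmetric solution has a nonzero string tension.
\end{enumerate}

\head{The UV form of the vacuum}
Put $N=-A$ and $\gamma=\alpha_oW_o/W\in[0,1)$. Equations (\ref{flow}) become
\begin{equation}
\frac{d\phi}{dN}=\frac94Y,\qquad
\frac{d\chi}{dN}=e^{-\phi}\Big[(1-\gamma)\chi+\frac{6\gamma}{\lambda\chi}\Big],
\qquad Y\equiv\partial_\phi\ln W=(1-\gamma)\ell+\gamma\tilde\ell .
\label{flowN}
\end{equation}
Here $6\gamma/(\lambda\chi)=12c\,\alpha_oh/W$, and $\gamma\tilde\ell$ is
$\phi^{k-1}\chi$ times a smooth function. Near the origin, therefore,
\begin{equation}
\frac{d\phi}{dN}=\epsilon\phi\,(1+u_1),\qquad
\frac{d\chi}{dN}=\chi\,(1+u_2)+2c\phi^k(1+u_3),
\label{flowUV}
\end{equation}
with smooth functions $u_i(\phi,\chi)$ that vanish at the origin. Set $t=e^N$,
$\phi=t^\epsilon\hat\phi$ and $\chi=t\hat\chi$. Then
\begin{equation}
\frac{d\hat\phi}{dt}=\frac{\epsilon u_1}t\hat\phi,\qquad
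\frac{d\hat\chi}{dt}=\frac{u_2}t\hat\chi+2c\,t\,\hat\phi^k(1+u_3).
\end{equation}
On bounded sets the right-hand sides and their Lipschitz constants are
$O(t^{\epsilon-1})$, which is integrable at $t=0$. Picard iteration gives a unique
local solution with $\hat\phi(0)=\Lambda^\epsilon$ and $\hat\chi(0)=m$, and it
depends continuously on $m$. We solve the second equation by variation of
constants and use $dz/dt=6/W$. Up to factors $1+O(z^\epsilon)$, uniform for
bounded $m$, the result is
\begin{equation}
e^A\simeq\frac1z,\qquad \phi\simeq(\Lambda z)^\epsilon,\qquad
\chi\simeq mz+\sigma z^3,\qquad \sigma\equiv c\Lambda^3 .
\label{UV}
\end{equation}
In particular $\chi>0$ even when $m=0$.

\head{The IR form of the vacuum}
By Eq.~(\ref{flowN}), $\phi$ and $\chi$ increase. Once $\phi$ is bounded away from
zero, $\ell$ and $\tilde\ell$ lie between positive constants, so $\phi$ grows
linearly in $N$. Also $d\chi^2/dN\le e^{-\phi}(2\chi^2+12/\lambda)$. Hence the
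solution exists for all $N$, and $\chi$ tends to a finite limit $\chi_\infty>0$.

Since $\tilde\ell-\ell\to2$, we have $s=O(e^{-\phi})$. Writing
$W=W_e[1+(1-e^{-s})/s]$ gives
\begin{equation}
\ln W=\ln(2f)+\lambda\chi^2/12+O(e^{-\phi}),
\label{WIR}
\end{equation}
and the first three derivatives of the error obey the same bound. Using
$dA/d\phi=-4/(9Y)$, $\phi'=\frac38e^AWY$ and $d\chi/d\phi=O(e^{-\phi})$, we find
\begin{align}
\frac{dA_s}{d\phi}&=\frac23-\frac4{9Y}=\frac1{4\phi}+O(\phi^{-2}),\\
\frac{d\ln\phi'}{d\phi}&=Y-\frac4{9Y}+\frac{d\ln Y}{d\phi}+O(e^{-\phi})
=\frac1{2\phi}+O(\phi^{-2}).
\label{dphi}
\end{align}
Thus $e^{A_s}=b\,\phi^{1/4}[1+O(1/\phi)]$ and
$\phi'=2\mu\,\phi^{1/2}[1+O(1/\phi)]$ for some $b,\mu>0$. One more integration
shows that $z\to\infty$ and that, for a constant $z_0$,
\begin{equation}
\sqrt\phi=\mu(z+z_0)+O(z^{-1}),\qquad
\phi'=2\mu^2(z+z_0)+O(z^{-1}),\qquad
e^{2A_s}=b^2\mu z+O(1).
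\label{IR}
\end{equation}
The same equations give $A_s'=O(1/z)$ and $\phi'',A_s''=O(1)$, while $\chi'$ and
$\chi''$ are $O(z^2e^{-\phi})$. All these estimates are uniform for bounded $m$.

The solution is therefore admissible, and the quadratic dilaton follows from the
field equations. At $m=0$, rescaling $z$ shows that $\mu$ and $b$ are
proportional to $\Lambda$.

\head{The ground state and the chiral condensate}
Now take \emph{any} admissible solution of the second-order equations with the
sources (\ref{sources}). The vector $\vec\chi$ may rotate or pass through zero.
The energy density, read from the boundary stress tensor \cite{BK}, is
\begin{equation}
\cE=\frac1{16\pi G_5}\lim_{r\to-\infty}e^{4A}(W_e-P).
\end{equation}
The counterterm $W_e$ is local, smooth and chirally invariant, and it is the same
for all solutions. Introduce
\begin{equation}
\Theta=\exp\Big[2A-2r-\frac13\int_{-\infty}^r(W-6)\,dr\Big].
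\end{equation}
The integral converges by Eq.~(\ref{sources}). We have
$\dot\Theta=-\frac13(W+P)\Theta$, and $\Theta e^{-4A}\to1$ in the UV. Since
$W\ge6$, also $\Theta\le e^{2A-2r}$.

The function $\chi(r)$ is locally Lipschitz, with
$|\dot\chi|\le|\dot{\vec\chi}|$. We eliminate $\dot P$ and $W^2-P^2$ using
Eqs.~(\ref{einstein}) and (\ref{HJ}). This gives, for almost every $r$,
\begin{equation}
\frac d{dr}\big[\Theta(W-P)\big]=-\frac\Theta2\Big[
\frac83\Big(\dot\phi-\frac38\partial_\phi W\Big)^2
+\lambda e^\phi\Big(\dot\chi-\frac{e^{-\phi}}\lambda\partial_\chi W\Big)^2
+\lambda e^\phi\big(|\dot{\vec\chi}|^2-\dot\chi^2\big)\Big]\le0 .
\label{bog}
\end{equation}
Since $P$ is nondecreasing and starts at $6$, it is positive, and
$\Theta(W-P)\ge-e^{-2r}e^{2A}P$. By admissibility this lower bound tends to zero
along a sequence of points approaching the IR end. The nonincreasing function
$\Theta(W-P)$ is therefore non-negative everywhere, and it has a UV limit
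$\Delta\in[0,\infty]$. Finally $e^{4A}(W-W_e)\to2\lambda\sigma m$, so
\begin{equation}
\cE=\frac{\Delta}{16\pi G_5}-\frac{2N_f}{N_c}\,\sigma m\;\ge\;
-\frac{2N_f}{N_c}\,\sigma m .
\end{equation}

Equality forces $W=P$ and makes all three terms in Eq.~(\ref{bog}) vanish. The
solution then obeys Eq.~(\ref{flow}), so it is the one constructed above. In
particular $\chi>0$ throughout, and the direction of $\vec\chi$ is constant. This
direction is fixed by the source when $m>0$ and is arbitrary when $m=0$. A
negative mass is related to a positive one by a chiral rotation. Hence
\begin{equation}
\cE_{\rm min}=-\frac{2N_f}{N_c}\zeta c\Lambda^3\,|m_q|,\qquad
\langle\bar qq\rangle\equiv\langle\bar uu+\bar dd\rangle
=\frac{\partial\cE_{\rm min}}{\partial m_q}\Big|_{m_q>0}
=-\frac{2N_f}{N_c}\zeta c\Lambda^3 .
\label{cond}
\end{equation}
Other smooth invariant counterterms add only a polynomial in the sources, and
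cannot change the cusp at $m_q=0$. At that point the ground states form a
three-sphere, and any admissible symmetric solution lies strictly higher. This
proves (i).

\head{Stability and Regge trajectories}
Let $B=\phi-A_s$ and $\beta=g_5^2\chi^2e^{2A_s}$. The flavored modes of mass $M$
satisfy \cite{KKSS,EKSS,BFMP}
\begin{align}
&-e^B(e^{-B}v')'=M^2v, &&-e^B(e^{-B}a')'+\beta a=M^2a,\label{VA}\\
&e^B(e^{-B}\eta')'+\beta(\pi-\eta)=0, &&\beta\pi'=M^2\eta' .\label{PS}
\end{align}
Here $v$ and $a$ are the transverse vector and axial fields, $\eta$ is the
longitudinal axial field, and $\pi$ is the phase of $X$. With $y=e^{-B}\eta'$ and
$\rho=e^B/\beta$, Eq.~(\ref{PS}) gives $\pi-\eta=-\rho y'$ and
\begin{equation}
-(\rho y')'+\rho\beta y=M^2\rho y .
\label{y}
\end{equation}
For $m>0$ we have $\rho\sim z$ in the UV, and the absence of sources selects the
regular solution. For $m=0$ we have $\rho\sim z^{-3}$, and for $M\neq0$ it selects
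$y\sim z^4$. The case $m=M=0$ is the pion, treated below.

The fluctuations of $\phi$ and $\chi$ mix with each other and with the metric.
For a background obeying Eq.~(\ref{flow}), Berg, Haack and M\"uck \cite{BHM}
reduced them to a gauge-invariant vector $\mathfrak a$ in field space. In our
conventions their equation is
\begin{equation}
-(D_z+3A'+H)(D_z-H)\,\mathfrak a=M^2\mathfrak a,\qquad
H=e^AW\,\nabla\nabla\ln W ,
\label{BHM}
\end{equation}
with norm $\int e^{3A}|\mathfrak a|^2dz$. The derivatives are covariant for the
metric $\frac83d\phi^2+\lambda e^\phi d\chi^2$. Tensor modes obey the same
equation with $H=0$. In the orthonormal frame along $\phi$ and $\chi$, with
$w=\ln W$ and subscripts denoting derivatives,
\begin{equation}
\frac{H_{11}}{e^AW}=\frac38w_{\phi\phi},\qquad
\frac{H_{22}}{e^AW}=\frac{e^{-\phi}}\lambda w_{\chi\chi}+\frac3{16}w_\phi,\qquad
\frac{H_{12}}{e^AW}=\sqrt{\frac3{8\lambda}}\,e^{-\phi/2}
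\Big(w_{\phi\chi}-\frac{w_\chi}2\Big).
\label{H}
\end{equation}
We use a parallel frame that agrees with this one at $z=\infty$. The angle between
the two changes at a rate proportional to $e^{\phi/2}\chi'$, which is bounded in
the UV and exponentially small in the IR.

After the square root of the weight is absorbed into the wave function, each
problem takes the form
\begin{equation}
(-\partial_z+K)(\partial_z+K)\psi+Q\psi=M^2\psi .
\label{schr}
\end{equation}
This is a Schr\"odinger equation with potential $V=K^2-K'+Q$. Equations
(\ref{UV}), (\ref{WIR}), (\ref{IR}) and (\ref{H}) give the following data.
\begin{center}
\begin{tabular}{l|c|c|c|c}
channel & $K$ & $\ Q\ $ & eigenvalues of $zK$ at $z=0$ & $\Omega$\\ \hline
vector & $B'/2$ & $0$ & $1/2$ & $\mu^2$\\
axial & $B'/2$ & $\beta$ & $1/2$ & $\mu^2$\\
pseudoscalar & $-\rho'/2\rho$ & $\beta$ & $-1/2$ $(m>0)$; $\ 3/2$ $(m=0)$ & $-\mu^2$\\
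tensor & $-3A'/2$ & $0$ & $3/2$ & $2\mu^2$\\
scalar & $-3A'/2-H$ & $0$ & $3/2-\epsilon$ and $1/2$ & ${\rm diag}(2\mu^2,\mu^2)$
\end{tabular}
\end{center}
The last column means that $K=\Omega\,(z+z_0)+O(1/z)$ and $K'=O(1)$ in the IR. The
scalar entry follows from $H_{11}=O(z^{-3})$ and from $H_{22}=\phi'/2$, $H_{12}=0$,
which hold up to exponentially small terms.

Outside the pseudoscalar channel, $K$ is $e^A$ times a smooth function of
$(\phi,\chi)$, up to the frame rotation. Its UV limit is therefore approached with
error $O(z^\epsilon)$, and $z(zK)'\to0$. It follows that $z^2V$ has a limit whose
eigenvalues are at least $3/4$. In the pseudoscalar channel Eq.~(\ref{flowUV}) and
$\phi^k=O(\chi)$ give $V=O(z^{-2})$.

The quadratic form of Eq.~(\ref{schr}) is
$\int(|\psi'+K\psi|^2+Q|\psi|^2)\,dz\ge0$, so there is no tachyon. If
$Q=\beta>0$, there is no zero mode either. If $Q=0$, a zero mode satisfies
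$\psi'=-K\psi$. Near the boundary $K\ge(\frac12-Cz^\epsilon)/z$, so
$|\psi|\ge C'z^{-1/2}$ with $C'>0$, which is not normalizable. All eigenvalues of
Eq.~(\ref{schr}) are thus strictly positive.

We next count the levels below a large $M^2$. By Eq.~(\ref{IR}),
$\beta=\beta_1z+O(1)$ with $\beta_1=g_5^2\chi_\infty^2b^2\mu$. In the IR,
therefore, $V$ is diagonal up to $O(1)$, with entries $\omega_j^2(z+z_j)^2$, where
$\omega_j=|\Omega_{jj}|$. The shift is $z_j=z_0+\beta_1/(2\mu^4)$ in the axial and
pseudoscalar channels, and $z_j=z_0$ otherwise.

Impose Dirichlet conditions at $z=1/M$ and at a large fixed $z=Z$. This changes
the count by a bounded number and leaves three intervals.
\begin{itemize}
\item The interval $(0,1/M)$ has $O(1)$ levels. Outside the pseudoscalar channel
this holds because $V\ge0$ there. In that channel $\rho$ is within constant
factors of a power of $z$, so the Rayleigh quotient is bounded below by a constant
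times that of a Bessel problem, whose levels scale as $M^2$.
\item On $(1/M,Z)$ we have $-C/z^2\le V\le C/z^2$. For either bound the Pr\"ufer
angle obeys $\theta'=M+O(M^{-1}z^{-2})$. Each component has $MZ/\pi+O(1)$ levels.
\item On $(Z,\infty)$ each component is, up to a bounded potential, a half-line
oscillator with an initial segment of length $Z+z_j$ removed. It has
$M^2/(4\omega_j)-M(Z+z_j)/\pi+O(1)$ levels.
\end{itemize}
The spectrum is therefore discrete, and the number of levels below $M^2$ is
\begin{equation}
n(M)=\sum_j\Big(\frac{M^2}{4\omega_j}-\frac{z_jM}\pi\Big)+O(1).
\end{equation}
Inverting this relation gives, with errors $O(n^{-1/2})$,
\begin{equation}
M_{\rho,n}=2\mu\sqrt n+\frac{2\mu^2z_0}\pi,\qquad
M_{a_1,n}=M_{\pi,n}=M_{\rho,n}+\frac{g_5^2\chi_\infty^2b^2}{\pi\mu}.
\label{regge}
\end{equation}
The three towers have the common slope $4\mu^2$, and the $a_1$--$\rho$ splitting
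persists at high excitation. The tensor slope is $8\mu^2$. Up to $O(1)$, the mixed
scalar sector has as many levels as the vector and tensor sectors together, as for
a meson tower of slope $4\mu^2$ and a glueball tower of slope $8\mu^2$.

The offset $z_0$ can be removed at any chosen quark mass. Add to $\ell$ a term
$\xi\,p(\phi-\Phi)$, where $p\ge0$ is a smooth bump supported in $[0,1]$ and
$|\xi|\le\xi_0$ is small. The flow is unchanged for $\phi<\Phi$. By
Eq.~(\ref{dphi}) the bump multiplies $\mu$ by a factor $\kappa$, and as
$\Phi\to\infty$ the difference $\kappa-1$ tends to a limit with the sign of $\xi$.
Matching Eq.~(\ref{IR}) across the bump changes $z_0$ by
$(\kappa^{-1}-1)\sqrt\Phi/\mu+o(1)$. For large $\Phi$, therefore, $z_0$ has
opposite signs at $\xi=\pm\xi_0$, and by continuity it vanishes in between. For
that $f$ we get $M_{\rho,n}^2=4\mu^2n+O(1)$.

\head{The pion and the GMOR relation}
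We use units $\Lambda=1$, take $0\le m\le1$, and put $z_m=\sqrt m$. On the vacuum
with mass $m$ define
\begin{equation}
I_m=\min_{a(z_m)=1}\int_{z_m}^\infty e^{-B}(a'^2+\beta a^2)\,dz .
\end{equation}
It is finite and positive, and its minimizer $a_m$ solves the axial equation with
$M=0$.

For $m=0$, Eq.~(\ref{PS}) with $M=0$ has the solution $\pi=1$, $\eta=1-a_0$. It
carries no source, because $\chi\pi\sim z^3$, and its norm
$\int e^{-B}[\eta'^2+\beta(\pi-\eta)^2]dz$ equals $I_0$. It is the only such
solution up to scale, since $\pi$ must be constant and the axial equation has no
zero mode. This is the massless pion triplet, and (ii) is complete. Its decay
constant, read from the axial correlator \cite{EKSS}, is
$f_\pi^2=(N_f/N_c)\,I_0/g_5^2$.

For $m>0$, Eq.~(\ref{y}) gives the lightest pseudoscalar mass as
\begin{equation}
\frac1{M_\pi}=\sup_y\frac{\|y\|}{\sqrt{E[y]}},\qquad
\|y\|^2=\int_0^\infty\rho y^2dz,\qquad
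E[y]=\int_0^\infty(\rho y'^2+e^By^2)\,dz .
\end{equation}
Uniformly in $m$, the function $\beta$ is bounded below by a positive constant on
$[1,\infty)$, and $\rho$ is within constant factors of $z/(m+z^2)^2$ on $(0,1]$.
More precisely $\rho=z[1+O(z^\epsilon)]/[g_5^2(m+\sigma z^2)^2]$, so as $m\to0$
\begin{equation}
R_m\equiv\int_0^1\rho\,dz=\frac{1+o(1)}{2g_5^2\sigma m},\qquad
\int_0^1\rho(z)\,\Big|\int_{z_m}^z\frac{dx}{\rho(x)}\Big|\,dz\le C .
\label{Rm}
\end{equation}
The second bound holds because the integrand is $O(z\ln(z_m/z))$ for $z<z_m$ and
$O(z)$ for $z>z_m$. Write $y=y(z_m)\mathbf 1_{(0,1)}+\tilde y$. We apply the
Cauchy--Schwarz inequality with Eq.~(\ref{Rm}) on $(0,1)$, and use $\rho\le Ce^B$
on $(1,\infty)$. This gives $\|\tilde y\|^2\le CE[y]$, and hence
\begin{equation}
\frac1{M_\pi}=\sqrt{R_m/J_m}+O(1),\qquad J_m=\min_{y(z_m)=1}E[y].
\label{Mpi}
\end{equation}

The interval $(0,z_m)$ contributes at most $\int_0^{z_m}e^Bdz=O(m)$ to $J_m$. The
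interval $(z_m,\infty)$ contributes exactly $1/I_m$. Indeed $a_my\to0$ at
infinity, since it and its derivative are integrable. The Cauchy--Schwarz
inequality on that interval then gives $1=-\int(a_my)'dz\le\sqrt{I_mE[y]}$, with
equality for $y=-e^{-B}a_m'/I_m$.

It remains to show that $I_m\to I_0$. Let $I_m^Z$ be the same minimum on
$(z_m,Z)$ with a free end. Its minimizer $a$ lies between $0$ and $1$. Extending
it by a constant gives $0\le I_m-I_m^Z\le\int_Z^\infty e^{-B}\beta\,dz$, which
tends to zero uniformly in $m$ as $Z\to\infty$. Moreover $I_m^Z=q(z_m)$, where
$q=-e^{-B}a'/a\ge0$ solves $q'=e^Bq^2-e^{-B}\beta$ with $q(Z)=0$. These
coefficients are uniformly bounded on $(z_m,Z)$ and converge pointwise as
$m\to0$. Thus $I_m^Z\to I_0^Z$, and so $I_m\to I_0$.

Equations (\ref{cond}), (\ref{Rm}) and (\ref{Mpi}) now give
\begin{equation}
f_\pi^2M_\pi^2=\frac{2N_f}{N_c}\,\sigma m\,[1+o(1)]
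=-m_q\langle\bar qq\rangle\,[1+o(1)] ,
\end{equation}
which is the GMOR relation \cite{GMOR}. This proves (iii), with the dependence of
the metric and dilaton on $m_q$ included.

\head{The string tension}
A static string joining two heavy quarks at distance $R$ has energy
$\frac{g_p}{2\pi}\int F\sqrt{dx^2+dz^2}$, where $F=e^{2A_s}$ and $g_p/2\pi$ is the
tension of the 5D string \cite{Wilson}. By Eqs.~(\ref{UV}) and (\ref{IR}), $F$
diverges at both ends, so it has a positive global minimum $F_*$ at some $z_*$. We
renormalize by subtracting $2\int_0^{z_*}F\,dz$ from the integral. A rectangular
string at depth $z_*$ then gives the upper bound $F_*R$.

For an arbitrary string let $z_1$ be the smaller of $z_*$ and its greatest depth.
Let $F_1\ge F_*$ be the minimum of $F$ on $(0,z_1]$. Along the string
$F\sqrt{dx^2+dz^2}\ge F_1|dx|+(F-F_1)|dz|$, so the renormalized integral is at
least
\begin{equation}
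F_1R-2F_1z_1-2\int_{z_1}^{z_*}F\,dz\;\ge\;F_1(R-C).
\end{equation}
The constant $C$ is independent of the string, because $F$ is within constant
factors of $z^{-2}$ on $(0,z_*]$. Hence
\begin{equation}
V_{\bar QQ}(R)=\sigma_sR+O(1)\quad(R\to\infty),\qquad
\sigma_s=\frac{g_p}{2\pi}\min_z e^{2A_s}>0 .
\end{equation}

Finally, consider any admissible solution with nonzero string tension, that is,
with $A_s$ bounded below. Admissibility and $P\ge6$ imply $A\to-\infty$, and so
$\phi\to+\infty$. This recovers the exclusion of a negative dilaton in \cite{LHY}.
Suppose in addition that $\vec\chi\equiv0$. By Eq.~(\ref{Ueo}), $U(\phi,0)>0$ at
large $\phi$, since $h/f$ grows faster than $e^\phi$. Equation (\ref{einstein})
then gives $\dot P>\frac23P^2$, so $e^{4A}P$ increases and $e^{2A}P\to\infty$. This
contradicts admissibility and completes the proof of (iv). Confinement therefore
requires chiral symmetry breaking in these models, a back-reacted counterpart of
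the probe argument of \cite{CKP}.

\medskip
To summarize, the potential (\ref{U}) extends any pure-glue superpotential of the
class (\ref{ell}) to a two-flavor model with full back-reaction. One action covers
all quark masses. Its ground state breaks chiral symmetry spontaneously, is
linearly stable, satisfies the GMOR relation, and has both a linear quark
potential and linear radial trajectories. In the chiral limit the single scale
$\Lambda$ sets the condensate, the Regge slope and the string tension.

These are statements about the classical 5D theory. The energy comparison is among
Poincar\'e-invariant solutions, and other configurations are treated at linear
order. The potential is constructed for the purpose, and it is smooth but not
analytic where $W_o=0$. We have not fitted $f$, $c$ and $\lambda$ to data, and we
make no claim about trajectories in spin.

\end{document}
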